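# Efficient estimation of volatility functionals under rough volatility, for every Hurst index

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jacod and Rosenbaum estimate $\int_0^T g(c_s)\,ds$ at rate $\Delta_n^{-1/2}$, with minimal asymptotic variance, when the spot covariance $c$ is an Itô semimartingale. Later work added fractional components with Hurst index above $1/2$. We obtain the same rate and variance for rough volatility with arbitrarily small Hurst indices. The model is multivariate and allows nonlinear stochastic Volterra dynamics, leverage, and jumps in price and volatility. The Hurst indices are unknown and are never estimated.

## 1. Introduction

Let $X$ be a $d$-dimensional Itô semimartingale with spot covariance $c$, observed at times $t_i=i\Delta$, where $\Delta=\Delta_n\to0$. We want to estimate $V(g)_T=\int_0^Tg(c_s)\,ds$.

### Known results

Suppose that $c$ is an Itô semimartingale, $g$ is $C^3$ with polynomial growth, and the jumps of $X$ have activity index $r<1$. Jacod and Rosenbaum constructed estimators with rate $\Delta^{-1/2}$ and a centered mixed normal limit of variance
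$$\Sigma_T=2\int_0^T\operatorname{tr}\big[(\nabla g(c_s)\,c_s)^2\big]\,ds. \tag{1.1}$$
They used windows of order $\Delta^{-1/2}$ observations in [1] and smaller windows in [2]. This variance is the efficiency bound in the models of [3, 4, 5], and "efficient" below means attaining it.

Li, Todorov and Tauchen [6] removed the growth condition. Li, Liu and Xiu [7] replaced the bias corrections by a jackknife. Figueroa-López, Pang and Wu [8] treated general kernels. The most general volatility dynamics for which I know an efficient estimator are those of Li and Liu [5], who allow long-memory components with Hurst index $H>1/2$.

Empirical work suggests instead that $H\approx0.1$ [9]. For rough volatility, Chong et al. [10] prove central limit theorems for estimators of $H$, at rate $\Delta^{-1/(4H+2)}$. I know of no efficient central limit theorem for $V(g)_T$ with nonlinear $g$ for any $H<1/2$.

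### The obstruction

Let $d=1$ and $X=\int\sigma\,dW$, with $c$ stationary and independent of $W$, and with $\mathbb E(c_t-c_0)^2\sim at^{2H}$ for some $H<1/2$. Let $\bar c_1,\bar c_2$ be the averages of $c$ over adjacent windows of length $h$. Integrating the variogram gives
$$\mathbb E\bar c_1^2-\mathbb Ec_0^2\sim\frac{-a\,h^{2H}}{(2H+1)(2H+2)},\qquad \mathbb E(\bar c_2-\bar c_1)^2\sim\frac{(2^{2H+2}-4)\,a\,h^{2H}}{(2H+1)(2H+2)} .$$
The untruncated debiased quarticity estimator of [1] has $h\asymp\Delta^{1/2}$ and mean $T[\mathbb E\bar c_1^2+\frac14\mathbb E(\bar c_2-\bar c_1)^2]+O(\Delta^{1/2})$. Its bias therefore has exact order $\Delta^H\gg\Delta^{1/2}$.

For $H<1/4$, no estimator has rate $\Delta^{-1/2}$ uniformly over an $H$-Hölder ball. Indeed, $c\equiv1$ and $c_t=1+a\Delta^H\sin(2\pi t/\Delta)$ give the same law to the data, while their quarticities differ by order $\Delta^{2H}$. So one has to use more than Hölder bounds.

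### What is new

Theorem 1 gives the efficient central limit theorem for every $H>0$. For $H>1/4$ it needs only $g\in C^3$, and the same estimator then also covers the whole model of [1]. There are three ingredients.

1. Subsampling by a factor $\lambda$ turns the roughness bias into a finite combination of powers $\lambda^\gamma$. This rests on an averaging result for Volterra processes (Proposition 5).
2. A martingale correction removes the extra variance caused by subsampling, without adding bias.
3. A linear program removes the powers $\lambda^\gamma$ without knowing the exponents.

The third step adapts the adaptive filtering idea of Harchaoui, Juditsky, Nemirovski and Ostrovsky [11]; see also [12]. I also use the jackknife of [7] and the spatial localization of [6]. Iterated-integral expansions of rough volatility appear in [13], and forward curves as state variables in [14].

## 2. The result

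### The model

The filtration satisfies the usual conditions. Let $W$ be a $d'$-dimensional Brownian motion and $\mu$ a Poisson random measure with intensity $dt\otimes\Pi(dz)$. Let
$$X_t=X_0+\int_0^tb_s\,ds+\int_0^t\sigma_s\,dW_s+J_t,\qquad J_t=\int_0^t\!\!\int\zeta(s,z)\,\mu(ds,dz),\qquad c=\sigma\sigma^* .$$

**(A1)** The process $b$ is progressive with locally bounded paths, and $\zeta$ is predictable. For some $r\in(0,1)$ there are stopping times $\tau_m\uparrow\infty$ and $\Pi$-integrable functions $\Phi_m$ with $|\zeta(t,z)|^r\wedge1\le\Phi_m(z)$ for $t\le\tau_m$.

**(A2)** We have $\sigma_t=S(Z_t)$, where $Z=(Y,U)$ takes values in $\mathbb R^q\times\mathbb R^{q'}$, and the following hold.

- $U=M+A$, where $M$ is a local martingale and $A$ is adapted and càdlàg, with locally finite $p_0$-variation for some $p_0\in(1,2)$.
- $Y$ is continuous and, with $K_j(t)=t^{H_j-1/2}$ and $H_j\in(0,1/2)$,
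$$Y^j_t=\int_0^tK_j(t-s)\,\eta_j(Z_s)\,dW_s,\qquad j=1,\dots,q. \tag{2.1}$$
- The functions $S$ and $\eta_j=(\eta_{jl})_{l\le d'}$ are continuous, and $C^\infty$ on an open set $\mathcal D$.

Put $H=\min_jH_j$, with $H=1/2$ if $q=0$.

**(A3)** The function $g$ is $C^N$ on an open convex set $\mathcal O$ of symmetric matrices, with $N$ defined below. Outside $\mathcal O$ we set $g=0$ and $\nabla g=0$.

Let $\Omega_T$ be the event that the closures of $Z([0,T])$ and $c([0,T])$ lie in $\mathcal D$ and $\mathcal O$, respectively.

The process $U$ can be any semimartingale, plus fractional Brownian components of index above $1/2$. The rough Bergomi model corresponds to constant $\eta$. A Volterra drift $\int_0^tK_j(t-s)a_s\,ds$ with locally bounded $a$ is $(H_j+\frac12)$-Hölder, so it can be put in $A$. Hence (A2) covers stochastic Volterra equations with fractional kernels and smooth diffusion coefficients. It covers the rough Heston model on the event that the variance stays positive.

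### The estimator

Choose $\kappa\in(0,1/2)$, an integer $q_0\ge0$, and integers $k_n\asymp\Delta^{-\kappa}$. Set
$$N=\lfloor1/\kappa\rfloor+1,\qquad R=\binom{N-1+q_0}{q_0}-1,\qquad u_n=\Delta^{1/2}\log(1/\Delta).$$
Write $x^{\otimes2}=xx^*$ for a vector $x$, and use a dot for the trace inner product. Define truncated returns, their sums, and spot estimators by
$$x_i=(X_{t_{i+1}}-X_{t_i})1_{\{|X_{t_{i+1}}-X_{t_i}|\le u_n\}},\qquad x_{i,\lambda}=\sum_{l=0}^{\lambda-1}x_{i+l},\qquad \hat c_i(\lambda,k)=\frac1{\lambda k\Delta}\sum_{j=0}^{k-1}x_{i+j\lambda,\lambda}^{\otimes2}.$$
For $1\le a\le N-1$ let $w_a=\prod_{a'\ne a}\frac a{a-a'}$, with $a'$ ranging over $1,\dots,N-1$. Lagrange interpolation at the nodes $1/a$ gives
$$\sum_aw_a=1,\qquad\sum_aw_aa^{-l}=0\quad(1\le l\le N-2). \tag{2.2}$$
Let $n_T=\lfloor T/\Delta\rfloor$ and $I=\{k_n,\dots,n_T-4^RNk_n\}$. For $\lambda\in\mathcal L=\{2^m:0\le m\le2R\}$ put
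$$V_n(\lambda)=\Delta\sum_{i\in I}\sum_{a=1}^{N-1}w_a\,g\big(\hat c_i(\lambda,ak_n)\big)-\frac1\lambda\sum_{i\in I}\hat G_i\cdot\Big(x_{i,\lambda}^{\otimes2}-\sum_{l=0}^{\lambda-1}x_{i+l}^{\otimes2}\Big), \tag{2.3}$$
where $\hat G_i=\nabla g(\hat c_{i-k_n}(1,k_n))$. Note that $\hat G_i$ is $\mathcal F_{t_i}$-measurable.

Finally, let
$$\Theta=\Big\{\theta\in\mathbb R^{R+1}:\ \sum_{l=0}^R\theta_l=1,\ \sum_{l=0}^R|\theta_l|\le(7/\kappa)^R\Big\},\qquad v_m(\theta)=\sum_{l=0}^R\theta_lV_n(2^{m+l}).$$
Let $\hat\theta$ minimize $\max_{0\le m\le R}|v_m(\theta)-v_0(\theta)|$ over $\Theta$, with ties broken by least Euclidean norm. The estimator is
$$\hat V_T=v_0(\hat\theta).$$

**Theorem 1.** *Assume (A1)–(A3). Suppose that the $H_j$ take at most $q_0$ distinct values and that*
$$\kappa<\frac{2H}{1+2H}. \tag{2.4}$$
*Then the following hold in restriction to $\Omega_T$.*

*(a) $\Delta^{-1/2}(\hat V_t-V(g)_t)$ converges stably in law, jointly at any finite set of times $t\in(0,T]$. Conditionally on $\mathcal F$, the limit is a continuous centered Gaussian martingale with variance $\Sigma_t$ given by (1.1).*

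*(b) With $\hat c_i=\hat c_i(1,k_n)$, the statistic $\hat\Sigma_T=2\Delta\sum_{i\in I}\operatorname{tr}[(\nabla g(\hat c_i)\hat c_i)^2]$ converges in probability to $\Sigma_T$. Hence $(\hat V_T-V(g)_T)/(\Delta\hat\Sigma_T)^{1/2}$ is asymptotically standard normal on $\{\Sigma_T>0\}$.*

*(c) If $\kappa>1/3$, then (a) and (b) also hold with (A2) replaced by the following: $\sigma$ is a progressive $d\times d$ matrix process, and $c$ itself has the form $M+A$.*

For every $H>0$ there is an admissible $\kappa$. For $H>1/4$ one can take $\kappa>1/3$, so that $N=3$. Part (c) contains the model of [1], including singular $c$, because a $C^3$ function on the closed cone extends to all symmetric matrices by Whitney's theorem.

The method requires a positive lower bound on $H$ and an upper bound on the number of distinct indices. It requires more derivatives of $g$ as $H$ decreases. Its constants are large for small $\kappa$, and I make no finite-sample claim.

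## 3. Preliminaries

### Localization

It suffices to work under the following assumption.

**(B)** The processes $b$, $M$, $A$ and the total $p_0$-variation of $A$ are bounded, and $M_0=0$. We have $|\zeta(t,z)|^r\le\Phi(z)$ with $\Phi$ integrable. The functions $S,\eta_j$ are $C^\infty$ and $g$ is $C^N$, all with compact support.

Here is the reduction. By moving a finite-variation part into $A$, we may assume that $M_0=0$ and that $M$ has bounded jumps [15, I.4.17]. Take compact sets $\mathcal K_m$ whose interiors increase to $\mathcal D$, and convex compact sets $\mathcal K'_m$ whose interiors increase to $\mathcal O$. Let $\tau$ be the minimum of $\tau_m$ and the first time at which $Z\notin\mathcal K_m$, or one of $|M|$, $|A|$ and the running $p_0$-variation of $A$ exceeds $m$.

Stop $M$ at $\tau$, stop $U$ strictly before $\tau$ (with $U_{0-}=0$), and redefine $A$ as their difference $U-M$. Replace $b$ by $b1_{\{|b|\le m\}}$ and $\zeta$ by $\zeta1_{\{|\zeta|\le m,\,t\le\tau_m\}}$. Cut off $S,\eta_j$ outside a neighborhood of $\mathcal K_m$, and $g$ outside a neighborhood of $\mathcal K_m'$.

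The modified equation (2.1) has bounded Lipschitz coefficients. Picard iteration and Kolmogorov's criterion give a continuous solution $\tilde Y$. The bounded function $y(t)=\mathbb E[|Y_t-\tilde Y_t|^21_{\{t<\tau\}}]$ on $[0,T]$ satisfies $y(t)\le C\int_0^t(t-s)^{2H-1}y(s)\,ds$, so it vanishes.

Thus, on events that exhaust $\Omega_T$ as $m\to\infty$, the two models agree on $[0,T]$ and $c([0,T])\subset\mathcal K_m'$. On these events the local averages of $c$ lie in $\mathcal K_m'$. By (5.2) below, which does not involve $g$, cutting off $g$ changes the statistics only with probability tending to zero. We assume (B) from now on.

### Notation and two estimates

We write $\|\cdot\|_p$ for the $L^p(\mathbb P)$ norm. A term is *negligible* if it is $o_{\mathbb P}(\Delta^{1/2})$. For a family $(a_t)$ put
$$\langle a\rangle=\Delta\sum_{i\in I}a_{t_i}.$$
Let $\mathcal S$ be the set of sums $\sum_jn_jH_j$ with integers $n_j\ge0$. Put $\Gamma_*=\frac12+H$ and $\mathcal G=\mathcal S\cap(0,\Gamma_*)$.

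If $k\asymp k_n$ and $h\asymp k\Delta$, then (2.4) and $N\kappa>1$ give, for some $\varepsilon_0>0$,
$$h^H\le Ck^{-1/2},\qquad h+h^{\Gamma_*}+k^{-1}h^{1/2}+k^{-N/2}\le C\Delta^{1/2+\varepsilon_0}. \tag{3.1}$$

Let $\omega_t(\delta)=\sup_{t\le s\le t+\delta}|U_s-U_t|$, and define $\omega^M,\omega^A$ in the same way.

**Lemma 2.** *Let $\delta$ be a positive multiple of $\Delta$.*

*(a) We have $\langle\mathbb E\,\omega^M(\delta)^2\rangle\le4\delta\,\mathbb E|M_\infty|^2$ and $\langle\omega^A(\delta)^{p_0}\rangle\le C\delta$. Consequently $\langle\|\omega(\delta)\|_2^a\rangle\le C\delta^{a/2}$ for $0<a\le2$.*

*(b) If $\chi_t$ is $\mathcal F_{t+\delta}$-measurable and $\mathbb E[\chi_t|\mathcal F_t]=0$, then for $1<p\le2$,*
$$\|\langle\chi\rangle\|_p\le C\delta^{1-1/p}\langle\|\chi\|_p^p\rangle^{1/p}.$$

*Proof.* Split $I$ into residue classes modulo $\delta/\Delta$. Within a class, the intervals $[t_i,t_i+\delta]$ do not overlap. Part (a) follows from Doob's inequality, the definition of $p_0$-variation, and Jensen's inequality. For (b), apply the martingale inequality $\mathbb E|\sum\chi|^p\le C\sum\mathbb E|\chi|^p$ in each class, then Hölder's inequality across classes. ∎

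## 4. Averaging local functionals of a Volterra process

This section is needed only when $q\ge1$. Constants do not depend on $n$, on the time $t$, on the scales $h,\delta,L$, or on the forms $\Lambda$ introduced below.

### Forward curves

Let $\mathcal E$ be the Hilbert space of continuous functions on $[0,1]$ that vanish at $0$, are twice weakly differentiable on $(0,1)$, and satisfy
$$\|f\|^2=\int_0^1x^{1-H}\big(f'(x)^2+x^2f''(x)^2\big)\,dx<\infty.$$
The Cauchy–Schwarz and Sobolev inequalities give
$$\sup_{[0,1]}|f|+\sup_{[1/2,1]}|f'|\le C\|f\|. \tag{4.1}$$
For $v>0$ let $\mathsf k^j_v(x)=K_j(v+x)-K_j(v)$. Integrating first in $v$,
$$\int_0^\infty\|\mathsf k^j_v\|^2\,dv=C\int_0^1x^{2H_j-H-1}\,dx<\infty. \tag{4.2}$$
Define the $\mathcal F_t$-measurable random element $f_{t,\delta}$ of $\mathcal E^q$ by
$$f^j_{t,\delta}=\delta^{-1/2}\int_0^t\mathsf k^j_{(t-s)/\delta}\,\eta_j(Z_s)\,dW_s .$$
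By (4.2) and the Burkholder–Davis–Gundy (BDG) inequality in Hilbert space, all moments of $\|f_{t,\delta}\|$ are bounded uniformly in $t$ and $\delta$.

Given $t$ and $\delta$, let $B_u=\delta^{-1/2}(W_{t+\delta u}-W_t)$. Splitting (2.1) at time $t$ gives, for $u\in[0,1]$,
$$Y^j_{t+\delta u}-Y^j_t=\delta^{H_j}\Big(f^j_{t,\delta}(u)+\int_0^uK_j(u-v)\,\eta_j(Z_{t+\delta v})\,dB_v\Big). \tag{4.3}$$
Now let $\delta=Lh$ with $L\ge2$ an integer. Put $u_0=1-1/L$ and $t'=t+\delta u_0$. The same splitting gives
$$f^j_{t',h}=(\mathsf T_Lf_{t,\delta})^j+\int_0^{u_0}L^{1/2}\,\mathsf k^j_{L(u_0-v)}\,\eta_j(Z_{t+\delta v})\,dB_v, \tag{4.4}$$
where $(\mathsf T_Lf)^j(x)=L^{H_j}\big(f^j(u_0+x/L)-f^j(u_0)\big)$. By (4.2), the kernel in (4.4) is bounded in $L^2(dv;\mathcal E)$ uniformly in $L$.

Since $u_0\ge1/2$, (4.1) gives $\|(\mathsf T_Lf)^j\|^2\le C(L^{2H_j-2}+L^{2H_j-3})\|f\|^2$. Hence
$$\|\mathsf T_Lf\|\le CL^{-1/2}\|f\|. \tag{4.5}$$

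### A local expansion

A *tree* is a formal expression built from the unit $\mathbf 1$ and symbols $\mathbf y_j$ by products and operations $\mathcal I_{jl}$. Its degree is defined by
$$|\mathbf 1|=0,\qquad|\mathbf y_j|=H_j,\qquad|\pi\pi'|=|\pi|+|\pi'|,\qquad|\mathcal I_{jl}\pi|=H_j+|\pi|.$$
There are finitely many trees below any given degree, and every $\pi\ne\mathbf 1$ has $|\pi|\ge H$.

For $f\in\mathcal E^q$, a tree defines a process $\pi_u(f)$ on $[0,1]$. Products are pointwise, and
$$\mathbf 1_u=1,\qquad(\mathbf y_j)_u=f^j(u),\qquad(\mathcal I_{jl}\pi)_u=\int_0^uK_j(u-v)\,\pi_v\,dB^l_v .$$
If $\pi$ contains $\ell$ symbols $\mathbf y$, then using a separate argument for each gives an $\ell$-linear map. By (4.1), BDG and Hölder, for all $p<\infty$,
$$\sup_{u\le1}\|\pi_u(f_1,\dots,f_\ell)\|_p\le C_p\|f_1\|\cdots\|f_\ell\|. \tag{4.6}$$

Since $B$ is independent of $\mathcal F_t$, conditional expectations given $\mathcal F_t$ of such expressions at $f=f_{t,\delta}$ are computed by treating $f$ as deterministic. This is clear for finitely valued $f$ and extends by (4.6).

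Let $C_b^\nu$ denote the functions with bounded continuous derivatives of orders $0,\dots,\nu$.

**Lemma 3.** *Let $\varphi\in C_b^\nu$ and $0<\Gamma\le\nu H$. There are functions $\varphi_\pi\in C_b^{\nu-\lfloor|\pi|/H\rfloor}$, with $\varphi_{\mathbf 1}=\varphi$, such that for $t\ge0$, $\delta\le1$ and $u\in[0,1]$,*
$$\Big\|\varphi(Y_{t+\delta u},U_t)-\sum_{|\pi|<\Gamma}\delta^{|\pi|}\varphi_\pi(Z_t)\,\pi_u(f_{t,\delta})\Big\|_2\le C\big(\delta^\Gamma+\delta^H\|\omega_t(\delta)\|_2\big).$$
*If $\varphi\in C_b^\infty$, then so are the $\varphi_\pi$.*

*Proof.* We use induction on $\lceil\Gamma/H\rceil$. If $\Gamma\le H$, the claim follows from $\|Y_{t+\delta u}-Y_t\|_2\le C\delta^H$.

Let $\Gamma>H$. In (4.3), write $\eta_{jl}(Z_{t+\delta v})=\eta_{jl}(Y_{t+\delta v},U_t)+O(\omega_t(\delta))$ and expand to order $\Gamma-H$ by the induction hypothesis. By Itô's isometry, $Y^j_{t+\delta u}-Y^j_t$ differs from
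$$P^j_u=\delta^{H_j}f^j_{t,\delta}(u)+\sum_l\sum_{|\pi|<\Gamma-H}\delta^{H_j+|\pi|}(\eta_{jl})_\pi(Z_t)\,(\mathcal I_{jl}\pi)_u(f_{t,\delta})$$
by at most $C(\delta^\Gamma+\delta^H\|\omega_t(\delta)\|_2)$ in $L^2$. As $\varphi$ is Lipschitz, it suffices to expand $\varphi(Y_t+P_u,U_t)$.

We have $\|P_u\|_p\le C_p\delta^H$ for all $p$. So Taylor's formula of order $\nu-1$ has remainder $O(\delta^{\nu H})$ in $L^2$. Multiply out the Taylor polynomial and discard trees of degree at least $\Gamma$. A derivative of $\varphi$ of order $m$ multiplies only trees of degree at least $mH$, which gives the stated smoothness. ∎

### Changing scale

A *form of order* $\ell$ is a bounded $\ell$-linear map $\Lambda:(\mathcal E^q)^\ell\to\mathbb R$. A form of order $0$ is a constant. Write $\Lambda(f)=\Lambda[f,\dots,f]$ and
$$\mathcal A_h(\varphi,\Lambda)=\Delta\sum_{i\in I}\varphi(Z_{t_i})\,\Lambda(f_{t_i,h}).$$

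**Lemma 4.** *Let $\varphi\in C_b^\nu$, $0<\Gamma\le\min(\nu H,\frac12)$ and $\ell\ge1$. There is a finite list of triples $(\gamma_a,\varphi_a,\ell_a)$, with*
$$\gamma_a\in\mathcal S\cap[0,\Gamma),\qquad\varphi_a\in C_b^{\nu_a},\qquad\nu_aH\ge\Gamma-\gamma_a,$$
*that has the following property. For every form $\Lambda$ of order $\ell$ and every integer $L\ge2$, there are forms $\Lambda_a$ of order $\ell_a$, depending only on $\Lambda$ and $L$, such that:*

*(i) $\|\Lambda_a\|\le C\|\Lambda\|$;*

*(ii) $\|\Lambda_a\|\le CL^{-1/2}\|\Lambda\|$ if $\gamma_a=0$ and $\ell_a\ge1$;*

*(iii) whenever $h$ is a multiple of $\Delta$ and $\delta=Lh\le1$,*
$$\Big\|\mathcal A_h(\varphi,\Lambda)-\sum_a\delta^{\gamma_a}\mathcal A_\delta(\varphi_a,\Lambda_a)\Big\|_1\le C\|\Lambda\|\delta^\Gamma .$$

*Proof.* Shift each time $t$ in $\mathcal A_h$ to the grid time $t'=t+\delta-h$. This affects at most $2\delta/\Delta$ summands, so it costs $C\|\Lambda\|\delta$ in $L^1$. By Lemma 2(b), replacing $\varphi(Z_{t'})\Lambda(f_{t',h})$ by its conditional expectation given $\mathcal F_t$ costs $C\|\Lambda\|\delta^{1/2}$.

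Insert (4.4). Replace $\varphi(Z_{t'})$ and each $\eta_{jl}(Z_{t+\delta v})$ by the expansion of Lemma 3 to order $\Gamma$. Each of the $\ell+1$ factors changes by at most $C(\delta^\Gamma+\|\omega_t(\delta)\|_2)$ in $L^2$. All factors have bounded moments of every order, before and after the replacement. By telescoping, Cauchy–Schwarz and Lemma 2(a), the total cost is at most $C\|\Lambda\|\delta^\Gamma$.

Write $f=f_{t,\delta}$. Multiplying out gives a fixed finite list of terms
$$\delta^{\gamma_a}\,\varphi_a(Z_t)\;\pi_{u_0}(f)\,\Lambda[e_1,\dots,e_\ell].$$
Each $e_i$ is either $\mathsf T_Lf$, or has a single nonzero component of the form $\int_0^{u_0}L^{1/2}\mathsf k^j_{L(u_0-v)}\pi'_v(f)\,dB^l_v$. The exponent $\gamma_a$ is the total degree of the trees involved. The function $\varphi_a$ is $\varphi_\pi$ times a $C_b^\infty$ function, so it has the stated smoothness. Terms with $\gamma_a\ge\Gamma$ go into the error.

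For deterministic $f$, define $\Lambda_a(f)=\mathbb E\big(\pi_{u_0}(f)\Lambda[e_1,\dots,e_\ell]\big)$, with a separate argument for each occurrence of $f$. This involves only $\Lambda$, $L$ and a standard Brownian motion. It gives (iii), and (i) follows from (4.2), (4.5), (4.6) and BDG.

If $\gamma_a=0$, all the trees equal $\mathbf 1$, so $f$ enters only through $\mathsf T_Lf$. Then (ii) follows from (4.5). ∎

**Proposition 5.** *Let $\varphi\in C_b^\nu$, $0<\Gamma\le\min(\nu H,\frac12)$ and $\varepsilon>0$. Let $\Lambda_n$ be forms of a fixed order, and let $h_n\to0$ be positive multiples of $\Delta$. There are random variables $D_{n,\gamma}$, not depending on $\lambda$, such that for all $\lambda\in\mathcal L$ and large $n$,*
$$\Big\|\mathcal A_{\lambda h_n}(\varphi,\Lambda_n)-\sum_{\gamma\in\mathcal S\cap[0,\Gamma)}\lambda^\gamma D_{n,\gamma}\Big\|_1\le C\|\Lambda_n\|\,h_n^{\Gamma-\varepsilon}.$$

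*Proof.* Fix an integer $j_0\ge(N+1)/(2\varepsilon)$. Put
$$L=\lfloor(4^Rh_n)^{-1/j_0}\rfloor,\qquad\delta_j=\lambda h_nL^j\le1\quad(0\le j\le j_0).$$
Note that $L$ does not depend on $\lambda$.

We apply Lemma 4 through $j_0$ generations, starting from $\mathcal A_{\delta_0}(\varphi,\Lambda_n)$. A term of generation $j$ has the form
$$\delta_1^{\gamma_1}\cdots\delta_j^{\gamma_j}\,\mathcal A_{\delta_j}(\psi,\Lambda'),\qquad\gamma:=\gamma_1+\dots+\gamma_j<\Gamma,$$
where $\psi\in C_b^{\nu'}$ and $\nu'H\ge\Gamma-\gamma$. Neither $\psi$ nor $\Lambda'$ depends on $\lambda$.

If $\Lambda'$ has order $0$, the term is $\lambda^\gamma$ times a variable free of $\lambda$. We add that variable to $D_{n,\gamma}$ and expand the term no further. Otherwise, if $j<j_0$, we apply Lemma 4 with $\Gamma-\gamma$ in place of $\Gamma$. The functions, orders and exponents that occur form a finite list independent of $n$. So all constants are uniform in $n$.

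Consider a term of generation $j$ and positive order. All its ancestors have positive order. Fewer than $1/(2H)<N$ of its exponents $\gamma_i$ are nonzero, so (i) and (ii) give
$$\|\Lambda'\|\le CL^{(N-j)/2}\|\Lambda_n\|.$$
By (iii) and $\Gamma\le1/2$, the error made in expanding this term is at most
$$C\delta_{j+1}^{\gamma}\|\Lambda'\|\,\delta_{j+1}^{\Gamma-\gamma}\le C\|\Lambda_n\|L^{(N-j)/2}L^{(j+1)\Gamma}h_n^\Gamma\le C\|\Lambda_n\|L^{(N+1)/2}h_n^\Gamma .$$
The terms of positive order left at generation $j_0$ have $L^1$ norm at most
$$C\|\Lambda_n\|L^{(N-j_0)/2}\le C\|\Lambda_n\|L^{N/2}h_n^{1/2}.$$
Finally, $L^{(N+1)/2}\le h_n^{-\varepsilon}$. ∎

## 5. Expansion of $V_n(\lambda)$

Define
$$\alpha_{i,\lambda}=\Big(\int_{t_i}^{t_{i+\lambda}}\sigma\,dW\Big)^{\otimes2}-\int_{t_i}^{t_{i+\lambda}}c_s\,ds,\qquad\mathcal M_\lambda=\frac1\lambda\sum_{0\le i<n_T}\nabla g(c_{t_i})\cdot\alpha_{i,\lambda}.$$

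**Proposition 6.** *There are random variables $D_{n,\gamma}$, $\gamma\in\mathcal G$, such that for every $\lambda\in\mathcal L$,*
$$V_n(\lambda)=V(g)_T+\mathcal M_1+\sum_{\gamma\in\mathcal G}\lambda^\gamma D_{n,\gamma}+o_{\mathbb P}(\Delta^{1/2}).$$

The proof has four steps. When $\lambda$ and $a$ are fixed, we write $k=ak_n$ and $h=\lambda k\Delta$. For $t=t_i$ put
$$\bar c_t=\frac1h\int_t^{t+h}c_s\,ds,\qquad\xi_t=\frac1h\sum_{j<k}\alpha_{i+j\lambda,\lambda}.$$
The $\alpha_{i,\lambda}$ are centered given $\mathcal F_{t_i}$, with conditional $L^p$ norms $O(\Delta)$. Hence, by BDG,
$$\|\xi_t\|_p\le C_pk^{-1/2}\qquad\text{for all }p<\infty. \tag{5.1}$$

### Step 1. Jumps and drift

Let $x_i^c$ and $x_i^b$ be the increments of $\int\sigma\,dW$ and $\int b\,ds$ over $[t_i,t_{i+1}]$. Let $z_i=1\wedge(|J_{t_{i+1}}-J_{t_i}|/u_n)$. By subadditivity of $x\mapsto x^r$,
$$\mathbb E[z_i|\mathcal F_{t_i}]\le C\Delta u_n^{-r}.$$
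By the exponential martingale inequality, $\max_{i<n_T}|x^c_i+x_i^b|\le u_n/2$ with probability tending to one. On this event $|x_i-x_i^c-x_i^b|\le2u_nz_i$, whether or not the increment is truncated. Replacing the $x_l$ by $x_l^c+x_l^b$ therefore changes $\hat c_i(\lambda,k)$ by at most $Cu_n^2h^{-1}\sum z_l$, where the sum runs over its window.

For each window, $\mathbb E\exp(\sum z_l)\le\exp(Chu_n^{-r})\le C$. So the largest window sum is $O_{\mathbb P}(\log(1/\Delta))$. Also $u_n^2/h\le k^{-1}\log^2(1/\Delta)$. On the same event, removing the drift changes $\hat c_i$ by $O(u_n)$ and leaves $\bar c_{t_i}+\xi_{t_i}$. With (5.1) and a union bound, we get
$$\max_{0\le i\le n_T-\lambda k}|\hat c_i(\lambda,k)-\bar c_{t_i}|\xrightarrow{\mathbb P}0. \tag{5.2}$$
Since $c$ is càdlàg, bounded convergence then gives
$$\Delta\sum_{i\in I}\mathbb E|\hat G_i-\nabla g(c_{t_i})|^2\to0. \tag{5.3}$$

We keep the weights $\hat G_i$ unchanged throughout. Replacing $x_l$ by $x_l^c+x_l^b$ elsewhere in (2.3) costs $Cu_n^2\sum_{l<n_T}z_l=O_{\mathbb P}(u_n^{2-r})$. This is negligible because $r<1$.

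The drift contributes $O(\Delta^{1/2})$ to $\hat c_i$ in every $L^p$, and $\langle\|\bar c+\xi-c\|_2\rangle\to0$. Its effect on $g(\hat c_i)$ can therefore be linearized at $c_{t_i}$ with negligible error. After reordering sums, its effect on (2.3) is, up to negligible terms, a finite sum of expressions
$$\sum_{1\le l<n_T}G_l\cdot x^c_{l+j}(x^b_{l+j'})^*,\qquad0\le j,j'<\lambda,$$
with bounded $\mathcal F_{t_l}$-measurable weights $G_l$. Replacing $x^b_{l+j'}$ by $x^b_{l-1}$ gives a martingale sum of $L^2$ norm $O(\Delta)$. The $L^1$ cost of this replacement is at most
$$C\Delta^{1/2}\int_0^T\|b_{s+(j'+1)\Delta}-b_s\|_2\,ds=o(\Delta^{1/2}),$$
by continuity of translations in $L^2$.

We may thus replace $x_l$ by $x^c_l$ in (2.3). Then $\hat c_i(\lambda,k)$ becomes $\bar c_{t_i}+\xi_{t_i}$.

### Step 2. The linear terms

Put $g_t(y)=g(c_t+y)-g(c_t)-\nabla g(c_t)\cdot y$ and
$$\rho_t=g_t(\bar c_t+\xi_t-c_t)-\frac1h\int_t^{t+h}g_t(c_s-c_t)\,ds.$$
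Then
$$g(\bar c_t+\xi_t)=\frac1h\int_t^{t+h}g(c_s)\,ds+\nabla g(c_t)\cdot\xi_t+\rho_t .$$
Applying $\langle\cdot\rangle$ to the first term gives $V(g)_T+O(h)$.

For $\mathcal F_{t_l}$-measurable weights $G_l$, orthogonality at distance at least $\lambda$ gives
$$\Big\|\sum_lG_l\cdot\alpha_{l,\lambda}\Big\|_2^2\le C\Delta^2\sum_l\mathbb E|G_l|^2. \tag{5.4}$$
We have $\langle\nabla g(c)\cdot\xi\rangle=\lambda^{-1}\sum_lG_l\cdot\alpha_{l,\lambda}$ with $G_l=k^{-1}\sum_{j<k}\nabla g(c_{t_{l-j\lambda}})1_{\{l-j\lambda\in I\}}$. Since $c$ is càdlàg, $\Delta\sum_{l<n_T}\mathbb E|G_l-\nabla g(c_{t_l})|^2\to0$. So by (5.4), $\langle\nabla g(c)\cdot\xi\rangle-\mathcal M_\lambda$ is negligible.

The term subtracted in (2.3) is now
$$\frac1\lambda\sum_{i\in I}\hat G_i\cdot\Big(\alpha_{i,\lambda}-\sum_{l<\lambda}\alpha_{i+l,1}\Big).$$
By (5.3) and (5.4), it equals $\mathcal M_\lambda-\mathcal M_1$ up to a negligible term. Showing the dependence of $\rho$ on $(\lambda,a)$, we obtain
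$$V_n(\lambda)=V(g)_T+\mathcal M_1+\sum_aw_a\langle\rho^{\lambda,a}\rangle+o_{\mathbb P}(\Delta^{1/2}). \tag{5.5}$$

### Step 3. Freezing $U$

Let $F=SS^*$. On $[t,t+h]$ put $\sigma^\circ_s=S(Y_s,U_t)$ and $c_s^\circ=F(Y_s,U_t)$. Define $\bar c^\circ_t,\xi_t^\circ,\rho^\circ_t$ from them as above. We show that $\langle\rho-\rho^\circ\rangle$ is negligible.

Drop the subscript $t$ and write
$$\omega=\omega_t(h),\qquad\bar y=\frac1h\int_t^{t+h}|Y_s-Y_t|\,ds,\qquad\beta=\bar c^\circ+\xi^\circ-c_t,\qquad\vartheta=\bar c-\bar c^\circ.$$
Then $|\vartheta|\le C\omega\le C$ and $|\bar c^\circ-c_t|\le C\bar y$. For all $p<\infty$ we have $\|\bar y\|_p\le C_ph^H$ and $\|\xi^\circ\|_p+\|\beta\|_p\le C_pk^{-1/2}$. We use Lemma 2(a), (3.1), and
$$|g_t(y)-g_t(y')|\le C(|y|+|y'|)\,|y-y'|.$$

**(i) The integral term.** We have $|g_t(c_s-c_t)-g_t(c^\circ_s-c_t)|\le C(|Y_s-Y_t|+\omega)\omega$. This contributes $O(h^{\Gamma_*}+h)$ in $L^1$, which is negligible.

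**(ii) Replacing $\xi$ by $\xi^\circ$.** The variable $h(\xi-\xi^\circ)$ is a sum of $k$ martingale differences. By Hölder's inequality with exponents $2$ and $6$, each has $L^{3/2}$ norm at most $C\Delta\|\omega\|_2$. Hence
$$\|\xi-\xi^\circ\|_{3/2}\le Ck^{-1/3}\|\omega\|_2 .$$
Since $\|\omega\|_3\le C\|\omega\|_2^{2/3}$,
$$\|g_t(\beta+\vartheta+\xi-\xi^\circ)-g_t(\beta+\vartheta)\|_1\le C\big(k^{-1/2}+\|\omega\|_2^{2/3}\big)k^{-1/3}\|\omega\|_2 .$$
This contributes $O(k^{-5/6}h^{1/2}+k^{-1/3}h^{5/6})=O(k^{-1/3}\Delta^{1/2}+k^{1/2}\Delta^{5/6})$, which is negligible.

**(iii) Reduction to a cross term.** Since $g\in C^3_b$,
$$g_t(\beta+\vartheta)-g_t(\beta)=\nabla^2g(c_t)[\xi^\circ,\vartheta]+O\big((\bar y+|\beta|^2+\omega)\,\omega\big).$$
The remainder contributes $O(h^{\Gamma_*}+k^{-1}h^{1/2}+h)$. Put
$$e=\frac1h\sum_{j<k}\big(W_{t+(j+1)\lambda\Delta}-W_{t+j\lambda\Delta}\big)^{\otimes2}-\mathrm{Id},\qquad\bar U=\frac1h\int_t^{t+h}(U_s-U_t)\,ds=\bar M+\bar A.$$
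Then
$$\|e\|_p\le C_pk^{-1/2},\qquad\|\xi^\circ-\sigma_te\sigma_t^*\|_2\le Ch^H,\qquad\vartheta=\partial_uF(Z_t)\bar U+O(\omega^2+\bar y\omega).$$
Also $\mathbb E(|e|\omega^2)\le\mathbb E\omega^2+C\,\mathbb E|e|^N$. So, up to negligible terms, we are left with finitely many sums $\langle\psi(Z)\,e\,\bar U\rangle$. Here $\psi$ is bounded, and $e,\bar U$ now denote scalar entries.

**(iv) The cross term.** By Hölder's inequality and Lemma 2(a), $\bar A$ contributes $O(k^{-1/2}h^{1/p_0})=o(\Delta^{1/2})$.

For any square-integrable martingale $M$ starting at $0$, the same lemma gives
$$\|\langle\psi(Z)e\bar M\rangle\|_1\le Ck^{-1/2}h^{1/2}\|M_\infty\|_2\le C\Delta^{1/2}\|M_\infty\|_2.$$
It therefore suffices to treat a dense set of martingales. By the Kunita–Watanabe decomposition, we may take $M=\int\chi\,dW+M^\perp$. Here $M^\perp$ is orthogonal to $W$, and $\chi$ is a bounded predictable step process with finitely many deterministic breakpoints.

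The variable $e$ is an Itô integral with respect to $W$ over $[t,t+h]$, so $\mathbb E[e\bar M^\perp|\mathcal F_t]=0$. If the window contains no breakpoint, the rest of $\bar M$ is odd in the Brownian increments after $t$, while $e$ is even. Thus $\mathbb E[e\bar M|\mathcal F_t]=0$ for these windows. By Lemma 2(b) with $p=3/2$, they contribute $O(h^{1/3}k^{-1/2}h^{1/2})$. The other windows contribute $O(h)$. Both are negligible.

### Step 4. Expanding $\rho^\circ$

By Taylor's formula, up to an $L^1$ error $O(k^{-N/2})$,
$$\rho^\circ_t=\sum_{m=2}^{N-1}\frac1{m!}\nabla^mg(c_t)\Big[\beta^{\otimes m}-\int_0^1(c^\circ_{t+hu}-c_t)^{\otimes m}\,du\Big]. \tag{5.6}$$
With $B$ rescaled at scale $h$, we have
$$\beta=\sum_{j<k}\Big(\int_{j/k}^{(j+1)/k}\sigma^\circ_{t+hu}\,dB_u\Big)^{\otimes2}-c_t.$$

Apply Lemma 3 with $\delta=h$ and $\Gamma=\Gamma_*$ to the entries of $S$ and $F$. Substituting the expansions changes $\beta$ and $c^\circ_{t+hu}$ by at most $C(h^{\Gamma_*}+h^H\|\omega\|_2)$ in $L^{3/2}$. All moments remain bounded, so by Hölder's inequality $\langle\rho^\circ\rangle$ changes by $O(h^{\Gamma_*})$ in $L^1$.

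After the substitution, each entry of $c^\circ_{t+hu}-c_t$ is a finite sum of terms $h^{|\pi|}\psi(Z_t)\pi_u$ with $\pi\neq\mathbf 1$. Each entry of $\beta$ is a finite sum of terms $h^{|\pi|+|\pi'|}\psi(Z_t)\,Q$, where
$$Q=\sum_{j<k}\int_{j/k}^{(j+1)/k}\pi_u\,dB^l_u\int_{j/k}^{(j+1)/k}\pi'_u\,dB_u^{l'}-1_{\{\pi=\pi'=\mathbf 1,\ l=l'\}}.$$
In both cases $\psi\in C_b^\infty$ and the trees are evaluated at $f_{t,h}$.

The variable $Q$ satisfies the multilinear bound (4.6) uniformly in $k$. If $\pi=\pi'=\mathbf 1$, then $\|Q\|_p\le C_pk^{-1/2}$. Every other term carries a power of $h$ that is at most $h^H\le Ck^{-1/2}$.

The $m$th term of (5.6) is therefore a fixed finite sum of terms
$$h^\gamma\varphi(Z_t)\,\Xi_t,\qquad\gamma\in\mathcal S,\quad\varphi\in C_b^{N-m}.$$
Here $\Xi_t$ is a product of $m$ variables $Q$, or the integral over $[0,1]$ of a product of $m$ trees. It is $\mathcal F_{t+h}$-measurable, and $\mathbb E[\Xi_t|\mathcal F_t]=\Lambda(f_{t,h})$ for a form $\Lambda$ satisfying
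$$h^\gamma\big(\|\Xi_t\|_2+\|\Lambda\|\big)\le C\min(h^\gamma,k^{-m/2}). \tag{5.7}$$
**The form $\Lambda$ depends on $k=ak_n$ but not on $\lambda$.** This is the reason for subsampling.

By Lemma 2(b) and (5.7), replacing $\Xi_t$ by $\Lambda(f_{t,h})$ costs $O(h^{1/2}k^{-1})$, which is negligible. It remains to treat the terms $h^\gamma\mathcal A_h(\varphi,\Lambda)$.

*Terms with $\gamma\ge\Gamma_*$.* These are negligible by (5.7) and (3.1).

*Terms with $0<\gamma<\Gamma_*$.* Here $\gamma\ge H$, so $\Gamma:=\min\{(N-m)H,\ \Gamma_*-\gamma\}$ lies in $(0,\frac12]$. Apply Proposition 5 with $h_n=ak_n\Delta$. By (5.7) and (3.1), the error is at most
$$Ch^{-\varepsilon}\big(k^{-m/2}h^{(N-m)H}+h^{\Gamma_*}\big)\le Ch^{-\varepsilon}\big(k^{-N/2}+h^{\Gamma_*}\big),$$
which is negligible for small $\varepsilon$. Since $h^\gamma=\lambda^\gamma h_n^\gamma$, what remains is a combination of powers $\lambda^{\gamma+\gamma'}$ with $\gamma+\gamma'\in\mathcal G$. Its coefficients do not depend on $\lambda$.

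*Terms with $\gamma=0$.* With the matrix $e$ of Step 3, their sum at time $t$ is
$$\sum_{m=2}^{N-1}\frac1{m!}\,\mathbb E\big[\nabla^mg(c_t)[(\sigma_te\sigma_t^*)^{\otimes m}]\,\big|\,\mathcal F_t\big].$$
The matrix $e$ is independent of $\mathcal F_t$ and is the average of $k$ independent centered matrices with a fixed law. Its $m$th moments are therefore polynomials in $1/k$, of degree at most $m-1$ and without constant term. The sum equals $\sum_{l=1}^{N-2}(ak_n)^{-l}\psi_l(Z_t)$ for fixed functions $\psi_l$. By (2.2), it cancels exactly in the sum over $a$.

Together with (5.5) and Step 3, this proves Proposition 6. ∎

## 6. Proof of Theorem 1

### Removing the unknown powers

If $\sum_jn_jH_j<\Gamma_*$, then $\sum_jn_j<1+\frac1{2H}<\frac1\kappa$. Hence $\mathcal G$ has at most $R$ elements. Let $\theta^*\in\mathbb R^{R+1}$ be the coefficient vector of
$$P(z)=\prod_{\gamma\in\mathcal G}\frac{z-2^\gamma}{1-2^\gamma}.$$
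Then $P(1)=1$. Since $\gamma\ge H>\kappa/2$, the coefficients of each factor have $\ell^1$ norm $1+2/(2^\gamma-1)\le7/\kappa$. So $\theta^*\in\Theta$.

Put $v_*=V(g)_T+\mathcal M_1$. Since $P(2^\gamma)=0$ for $\gamma\in\mathcal G$, Proposition 6 gives
$$\epsilon_n:=\max_{0\le m\le R}|v_m(\theta^*)-v_*|=o_{\mathbb P}(\Delta^{1/2}).$$
By the definition of $\hat\theta$, we have $|v_m(\hat\theta)-\hat V_T|\le2\epsilon_n$ for $0\le m\le R$. Now
$$\sum_{m=0}^R\theta^*_m\,v_m(\hat\theta)=\sum_{m,l=0}^R\theta_m^*\hat\theta_l\,V_n(2^{m+l})=\sum_{l=0}^R\hat\theta_l\,v_l(\theta^*).$$
The left side is within $2(7/\kappa)^R\epsilon_n$ of $\hat V_T$. The right side is within $(7/\kappa)^R\epsilon_n$ of $v_*$. Therefore
$$\hat V_T-V(g)_T=\mathcal M_1+o_{\mathbb P}(\Delta^{1/2}). \tag{6.1}$$

### Parts (a) and (b)

Let
$$\chi_i=\Delta^{-1/2}\,\nabla g(c_{t_i})\cdot\sigma_{t_i}\big((W_{t_{i+1}}-W_{t_i})^{\otimes2}-\Delta\,\mathrm{Id}\big)\sigma_{t_i}^* .$$
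By orthogonality of martingale differences, and since $\sigma$ is bounded and càdlàg,
$$\Big\|\Delta^{-1/2}\mathcal M_1-\sum_{i<n_T}\chi_i\Big\|_2^2\le C\int_0^T\|\sigma_s-\sigma_{\Delta\lfloor s/\Delta\rfloor}\|_4^2\,ds\to0 .$$
The $\chi_i$ have the following properties.

- They are centered given $\mathcal F_{t_i}$, and $\sum_{i<n_T}\mathbb E\chi_i^4=O(\Delta)$.
- We have $\mathbb E[\chi_i^2|\mathcal F_{t_i}]=2\Delta\operatorname{tr}[(\nabla g(c_{t_i})c_{t_i})^2]$, and the sum of these up to time $t$ tends to $\Sigma_t$.
- They are conditionally uncorrelated with the increments of $W$, by parity.
- They are conditionally uncorrelated with the increments of every bounded martingale orthogonal to $W$, because they are Itô integrals with respect to $W$.

Under these conditions, Jacod's theorem [15, Theorem IX.7.28] gives stable convergence of the partial sum process to the limit described in (a). Since (6.1) holds at every horizon, (a) follows. Part (b) follows from (5.2), the càdlàg property of $c$, and stable convergence.

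### Part (c)

Choose a measurable polar decomposition $\sigma=c^{1/2}O$ with $O$ orthogonal. Replacing $W$ by the Brownian motion $\int O\,dW$, we may assume $\sigma=c^{1/2}$. Take $q=0$, $U=c$, $F(u)=u$ and $S(u)=u^{1/2}$. The localization keeps $U$ bounded and nonnegative definite, so $S$ needs no cutoff.

Now $\xi^\circ=\sigma_te\sigma_t^*$ exactly. Step 4 has only terms with $\gamma=0$, for which bounded coefficients suffice. The only remaining use of the smoothness of $S$ is in Step 3(ii).

There we use instead $|c_s^{1/2}-c_t^{1/2}|\le C\omega^{1/2}$. Hölder's inequality with exponents $4$ and $4$, and orthogonality, give
$$\|\xi-\xi^\circ\|_2\le Ck^{-1/2}\|\omega\|_2^{1/2}.$$
The contribution of Step 3(ii) is then at most
$$C\big\langle(k^{-1/2}+\|\omega\|_2)\,k^{-1/2}\|\omega\|_2^{1/2}\big\rangle\le C\big(k^{-1}h^{1/4}+k^{-1/2}h^{3/4}\big).$$
This is $o(\Delta^{1/2})$ when $\kappa>1/3$. The rest of the proof is unchanged. ∎
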